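\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weak conditional convergence of quasi-concave copulas]{On weak conditional convergence of quasi-concave copulas, and sharp rates for the metric $D_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Keywords}
Quasi-concave copula, Archimax copula, associative copula, Markov kernel, weak convergence, dependence measure

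\begin{abstract}
Kasper, Fuchs and Trutschnig proved that pointwise convergence, $D_1$-convergence and weak conditional convergence coincide for bivariate Archimedean and for bivariate Extreme Value copulas. We extend this to quasi-concave copulas of any dimension. On this class $D_1\le 100\,d_\infty^{1/3}$, and the exponent is optimal. Pointwise convergence implies weak conditional convergence provided that almost no conditional distribution of the limit has an atom at its top, and in dimension two this condition is also necessary. We settle the case of associative copulas, which had been left open, and treat Archimax copulas of any dimension. For bivariate Archimedean copulas the exact modulus of continuity of $D_1$ turns out to be $\sqrt{\delta\log(1/\delta)}$.
\end{abstract}

\section{Introduction}
Pointwise convergence of copulas usually says little about conditional distributions: completely dependent copulas can converge to the product copula $\Pi$. Kasper, Fuchs and Trutschnig \cite[Theorems 4.2 and 5.1]{KFT} found two nonparametric classes that behave differently. For bivariate Archimedean and for bivariate Extreme Value copulas, pointwise convergence is equivalent to weak convergence of almost all conditional distributions (weak conditional convergence), and to convergence in the metric $D_1$ of \cite{T11}.

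This theorem has since been extended class by class. Multivariate Archimedean copulas were treated in \cite{KDT,Kas}, and stochastically monotone copulas in \cite{SS}. For associative copulas, pointwise convergence was shown in \cite{KFTa} to imply $D_1$-convergence, and weak conditional convergence was left as an open question. Most recently, Dietrich and Trutschnig \cite{DT} proved the full equivalence for bivariate Archimax copulas other than the minimum copula $M$.

Archimedean, Extreme Value, Archimax and associative copulas all have convex upper level sets, that is, they are quasi-concave. We show that this property suffices, without any generating function, and that it yields a rate. For quasi-concave copulas $A,B$ of any dimension,
\[
D_1(A,B)\le 100\,d_\infty(A,B)^{1/3},
\]
and the exponent cannot be improved (Theorem \ref{rate}). Weak conditional convergence meets one obstruction, namely atoms of the limit at the top of its conditional distributions. If these occur only on a null set, then every pointwise convergent quasi-concave sequence converges weakly conditional. In dimension two the converse holds too, so we obtain an exact description of the limits for which the equivalence of \cite{KFT} is valid (Theorem \ref{main}).

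For the classical families we say more. The equivalence holds for Archimax copulas of any dimension with limit other than $M$ (Theorem \ref{archimax}). The question in \cite{KFTa} has a negative answer: the equivalence holds at an associative copula if and only if its idempotents form a null set (Theorem \ref{assoc}). The optimal rate improves from $\delta^{1/3}$ to $\sqrt{\delta\log(1/\delta)}$ for bivariate Archimedean and Archimax copulas, and to $\sqrt\delta$ for Extreme Value copulas (Theorem \ref{rate2}). We always condition on one coordinate. Unlike in the Archimedean results of \cite{KDT,Kas}, this cannot be avoided (Example \ref{two}). We do not know whether the converse in Theorem \ref{main} holds for every limit in dimension $d\ge3$.

Several tools are borrowed. The use of Kendall distribution functions in Theorem \ref{archimax} follows \cite{DT}. The proof of Theorem \ref{rate} uses infimal convolution as in the theory of viscosity solutions \cite{CIL}, a lattice argument in the manner of \cite{Top}, and the device, familiar from elliptic equations, of testing with a monotone vector field.

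Section 2 fixes notation. Section 3 deals with weak conditional convergence of quasi-concave copulas, and Section 4 with Archimax and associative copulas. Rates are derived in Section 5 and applied to dependence measures and estimation in Section 6.

\section{Notation and preliminaries}
Let $d\ge2$. We write points of $[0,1]^d$ as $(x,\y)$ with $\y\in[0,1]^{d-1}$, order vectors coordinatewise, and put $\one=(1,\dots,1)$. Lebesgue measure is $\lambda$ and the uniform metric is $d_\infty$. For a copula $C$ with measure $\mu_C$, the Markov kernel $K_C(x,\cdot)$ is the conditional distribution of the last $d-1$ coordinates given the first. For each $\y$ we have $K_C(x,[\zero,\y])=\partial_xC(x,\y)$ for almost every (a.e.) $x$. Following \cite{T11,FT}, let
\[
D_p(A,B)^p=\int_{[0,1]^d}\big|K_A(x,[\zero,\y])-K_B(x,[\zero,\y])\big|^p\,dx\,d\y .
\]
We write $C_n\xrightarrow{wcc}C$ if $K_{C_n}(x,\cdot)\to K_C(x,\cdot)$ weakly for a.e.\ $x$. This implies $D_1$-convergence, which implies uniform convergence. Uniform and pointwise convergence of copulas are equivalent.

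A function $F$ is \emph{quasi-concave} if all sets $\{F\ge t\}$ are convex. The class $\Q^d$ of quasi-concave $d$-copulas is closed, hence compact, in $d_\infty$. If $F$ is quasi-concave and differentiable at $z$, then
\begin{equation}\label{tangent}
F(z')\ge F(z)\quad\Longrightarrow\quad\nabla F(z)\cdot(z'-z)\ge0 .
\end{equation}
For $C\in\Q^d$ the choice $z'=(C(x,\y),\one)$ gives
\begin{equation}\label{cone}
(x-C(x,\y))\,\partial_xC(x,\y)\le\sum_j(1-y_j)\,\partial_{y_j}C(x,\y).
\end{equation}
By the Tietze--Nakajima theorem, closed, connected, locally convex subsets of $\mathbb R^2$ are convex \cite{Val}. So a continuous non-decreasing function on $[0,1]^2$ is quasi-concave as soon as its upper level sets are locally convex. A function of two variables is \emph{supermodular} if it is $2$-increasing. This is a local property too, and a non-decreasing convex function of a non-decreasing supermodular function is supermodular.

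A \emph{generator} is a continuous, convex, strictly decreasing $\varphi:[0,1]\to[0,\infty]$ with $\varphi(1)=0$. Its pseudo-inverse is denoted by $\psi$. We call a copula \emph{Archimax} if
\[
C(u_1,\dots,u_d)=\psi\big(\ell(\varphi(u_1),\dots,\varphi(u_d))\big)\quad\text{on }(0,1]^d,
\]
where $\ell$ is convex, non-decreasing and positively homogeneous with $\max_js_j\le\ell(\mathbf s)\le\sum_js_j$. This includes the copulas of \cite{CFG,CFGN}, the Archimedean copulas ($\ell(\mathbf s)=\sum_js_j$) and the Extreme Value copulas ($\varphi=-\log$). Since $\{C\ge t\}=\{\ell(\varphi(u_1),\dots,\varphi(u_d))\le\varphi(t)\}$ for $t>0$, Archimax copulas are quasi-concave. So are bivariate associative copulas, which are the uniform limits of strict Archimedean copulas \cite{KMP}. Each $A\in\Q^2$ has the \emph{lift} $A(x,\min_jy_j)$, which lies in $\Q^d$.

For $x\in(0,1)$ the set $\{\y:C(x,\y)=x\}$ is a box $[b(x),\one]$. The map $b=b_C$ is non-decreasing. If $\y\ge b(x)$, then $C(s,\y)=s$ for all $s\le x$. Applying this to rational $\y$ shows that $K_C(x,\cdot)$ is concentrated on $[\zero,b(x)]$ for a.e.\ $x$. We put $\alpha(x)=K_C(x,\{b(x)\})$ and
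\[
\Top(C)=\{x:\ b(x)\in[0,1)^{d-1},\ \alpha(x)>0\},\qquad I(C)=\{x:\ C(x,\dots,x)=x\}.
\]
These are the set of \emph{top atoms}, defined up to a null set, and the set of \emph{idempotents}.

\begin{Lemma}\label{weak}
Let $\nu,\nu_1,\nu_2,\dots$ be probability measures on $[0,1]^{d-1}$. Let $O\subseteq[0,1)^{d-1}$ be relatively open, with $[\zero,\y]\subseteq O$ for all $\y\in O$ and $\nu(O)=1$. If $\nu_n([\zero,\y])\to\nu([\zero,\y])$ for a.e.\ $\y\in O$, then $\nu_n\to\nu$ weakly.
\end{Lemma}
\begin{proof}
Let $\nu'$ be a weak limit point. The distribution functions of $\nu'$ and $\nu$ agree a.e.\ on $O$, and by right-continuity everywhere on $O$. As $O$ is a countable union of boxes $[\zero,\y]$, the measures agree on $O$. Since $\nu(O)=1$, they are equal.
\end{proof}

\section{Weak conditional convergence of quasi-concave copulas}
The main result of this section is the following.

\begin{Th}\label{main}
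Let $C\in\Q^d$.
\begin{enumerate}
\item[(i)] If $\lambda(\Top(C))=0$, then for $C_1,C_2,\ldots\in\Q^d$ the following are equivalent:
\begin{enumerate}
\item[(a)] $C_n\to C$ pointwise,
\item[(b)] $D_1(C_n,C)\to0$,
\item[(c)] $C_n\xrightarrow{wcc}C$.
\end{enumerate}
\item[(ii)] If $d=2$ and $\lambda(\Top(C))>0$, then some sequence in $\Q^2$ satisfies \textup{(a)} but not \textup{(c)}.
\end{enumerate}
\end{Th}

\begin{Rem}
The hypothesis of (i) holds if $C$ is absolutely continuous. It also holds if $C$ is Archimedean, since then $b\equiv\one$. Lifting the sequences from (ii) shows that it cannot be dropped in any dimension. By Theorem \ref{rate}, (a) and (b) are equivalent without it.
\end{Rem}

The proof of (i) rests on a planar lemma. Convex level sets determine the direction of the gradient, and supermodularity then determines its length.

\begin{Lemma}\label{planar}
Let $F,F_1,F_2,\dots$ be non-decreasing, Lipschitz, quasi-concave and supermodular on an open rectangle, with $F_n\to F$ uniformly. Let $F$ be differentiable at $z$ with gradient $(p,q)$, where $q>0$. Suppose that $z_n\to z$, and that $F_n$ is differentiable at $z_n$ and at a.e.\ point of the vertical line through $z_n$. Then $\partial_1F_n(z_n)\to p$.
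\end{Lemma}
\begin{proof}
Fix $\rho>p/q$ and put $v=(-1,\rho)$, so that $\nabla F(z)\cdot v>0$. For small $k>0$ we have $F(w+kv)-F(w)\ge\frac k2\nabla F(z)\cdot v$ whenever $|w-z|\le2k$. For large $n$, therefore, $F_n(w+kv)>F_n(w)$ for all these $w$. By \eqref{tangent}, $\partial_1F_n(w)\le\rho\,\partial_2F_n(w)$ at those where $F_n$ is differentiable. Write $z_n=(x_n,y_n)$. As $\partial_1F_n$ is non-decreasing in the second variable,
\[
\partial_1F_n(z_n)\le\frac1k\int_0^k\partial_1F_n(x_n,y_n+t)\,dt\le\rho\,\frac{F_n(x_n,y_n+k)-F_n(x_n,y_n)}{k}.
\]
Letting $n\to\infty$, $k\to0$ and $\rho\downarrow p/q$ gives $\limsup\partial_1F_n(z_n)\le p$. If $p=0$ we are done. Otherwise take $0<\rho<p/q$ and $v=(1,-\rho)$, and average over $t\in[-k,0]$, to get $\liminf\partial_1F_n(z_n)\ge p$.
\end{proof}

\begin{Lemma}\label{below}
If $C_n\to C$ in $\Q^d$, then $\partial_xC_n(x,\y)\to\partial_xC(x,\y)$ for a.e.\ $(x,\y)$ with $C(x,\y)<x$.
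\end{Lemma}
\begin{proof}
By the theorems of Rademacher and Fubini we may assume that $C$ and all $C_n$ are differentiable at the interior point $(x,\y)$, and at $(x,\y+s\one)$ for a.e.\ small $s$. Put $F_n(x',s)=C_n(x',\y+s\one)$ and define $F$ likewise. If $\partial_2F(x,0)>0$, Lemma \ref{planar} applies.

If $\partial_2F(x,0)=0$, then $\partial_xC(x,\y)=0$ by \eqref{cone}. There is $\eta>0$ such that $x-F_n(x,s)\ge\eta$ for all small $s$ and large $n$, and \eqref{cone} gives $\eta\,\partial_1F_n(x,s)\le\partial_2F_n(x,s)$. Averaging as before,
\[
\limsup_n\partial_xC_n(x,\y)\le\frac{F(x,k)-F(x,0)}{\eta k}
\]
for small $k>0$. The right-hand side tends to $0$ with $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(i)]
Only (a)$\Rightarrow$(c) needs proof. Let $O_x=\{\y\in[0,1)^{d-1}:C(x,\y)<x\}$. For a.e.\ $x$ the measure $K_C(x,\cdot)$ is concentrated on $[\zero,b(x)]\cap[0,1)^{d-1}$, and the only point of this set that can lie outside $O_x$ is $b(x)$. Hence $K_C(x,O_x)=1$ for a.e.\ $x$. Now apply Lemma \ref{below}, Fubini's theorem and Lemma \ref{weak}.
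\end{proof}

For (ii) let $d=2$, fix $C\in\Q^2$, and put $g(x,y)=x-C(x,y)$. We will move part of a top atom upwards, for $x$ in a short interval, without leaving $\Q^2$. This takes three lemmas.

\begin{Lemma}\label{tilt}
For $\eta\in(0,1)$ let $T_\eta(x,y)=\min_{y\le t\le1}\{C(x,t)-\eta(t-y)\}$. Then $T_\eta$ is continuous, non-decreasing, supermodular and quasi-concave. Moreover $C-\eta\le T_\eta\le C$, $T_\eta(x,1)=x$ and $T_\eta(1,y)=y$. If $T_\eta=C$ at $(x,y)$, then $T_\eta=C$ at $(x',y)$ for all $x'\ge x$.
\end{Lemma}
\begin{proof}
Let $x<x'$ and $y<y'$, and let $t,t'$ be minimizers for $(x,y)$ and $(x',y')$. Then $t\vee t'$ is admissible for $(x,y')$ and $t\wedge t'$ for $(x',y)$. Since $C(x,t\vee t')+C(x',t\wedge t')\le C(x,t)+C(x',t')$, supermodularity follows.

Put $\bar C(x,y)=\min\{C(x,y),x-\eta(1-y)\}$ for $y\le1$, and $\bar C(x,y)=x-\eta(1-y)$ for $y>1$. A segment between two points of $\{\bar C\ge t\}$ stays in the half-plane $\{x-\eta(1-y)\ge t\}$, so it can meet the line $y=1$ only where $C\ge t$. Hence $\bar C$ is quasi-concave, and so is $T_\eta(x,y)=\inf_{w\ge0}\{\bar C(x,y+w)-\eta w\}$.

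The last assertion holds because $C(x,t)-C(x,y)$ is non-decreasing in $x$ for $t\ge y$. The others are immediate.
\end{proof}

\begin{Lemma}\label{blowup}
For a.e.\ $x_0\in\Top(C)$ the following holds, with $b_0=b(x_0)$, $a=\alpha(x_0)$ and $z_0=(x_0,b_0)$. The derivative $m=b'(x_0)$ exists, $0<m<\infty$, and, locally uniformly as $\eps\downarrow0$,
\begin{equation}\label{eq:blow}
\eps^{-1}g(z_0+\eps(u,v))\to a\,(u-v/m)_+ .
\end{equation}
If $\beta>1-a$ and $S\subset\{u>v/m\}$ is compact, then for all small $\eps$ we have $\partial_xC\le\beta$ and $\partial_yC\ge\eps$ a.e.\ on $z_0+\eps S$.
\end{Lemma}
\begin{proof}
The monotone function $b$ is differentiable a.e., and it maps $\{b'=0\}$ into a Borel null set $N$. Thus $\int_{\{b'=0\}}\alpha\,d\lambda\le\mu_C([0,1]\times N)=0$, so $b'>0$ a.e.\ on $\Top(C)$.

Let $\alpha_j(x)=K_C(x,[b(x)-1/j,b(x)])$, so that $\alpha_j\downarrow\alpha$. Take $x_0$ to be a Lebesgue point of $\alpha$ and of all $\alpha_j$. For $(x,y)=z_0+\eps(u,v)$ write $g(x,y)=\int_0^xK_C(s,(y,1])\,ds$. The integrand vanishes unless $b(s)>y$, which restricts $s$ to a half-line starting at $x_0+\eps v/m+o(\eps)$. There it lies between $\alpha(s)$ and $\alpha_j(s)$ once $\eps$ is small. This proves \eqref{eq:blow}, and the convergence is locally uniform since $g$ is Lipschitz.

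Consequently $\eps^{-1}(C(z_0+\eps(u,v))-x_0)$ converges to $u-a(u-v/m)_+$, whose gradient on $\{u>v/m\}$ is $(1-a,a/m)$. By Lemma \ref{planar} and compactness of $S$, the essential supremum of $|\partial_xC-(1-a)|$ over $z_0+\eps S$ tends to $0$. If $a<1$, the same lemma with the variables interchanged shows that $\partial_yC\to a/m$ in the same sense, and we are done.

Let $a=1$. We have $C\ge x_0$ on the segment from $z_0$ to $(1,x_0)$. If $b_0>x_0$, this contradicts the fact that the limit function, now $\min\{u,v/m\}$, is negative in that direction. So $b_0=x_0$, that is, $x_0\in I(C)$. Discarding a null set, we may assume that $x_0$ is a density point of $I(C)$. Then $m=1$, and for small $\eps$ every $(x,y)\in z_0+\eps S$ has an idempotent strictly between $y$ and $x$. Near such a point $C(x,y)=y$, so $\partial_yC=1$.
\end{proof}

\begin{Lemma}\label{spike}
Let $x_0$ be as in Lemma \ref{blowup}, $1-a<\beta<1$ and $b_0<y_1<1$. For all small $\eps>0$ there is $F\in\Q^2$ with $d_\infty(F,C)\le\eps$ and $\partial_xF(x,y_1)=\beta$ for $x_0<x<x_0+\eps(1-y_1)$.
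\end{Lemma}
\begin{proof}
Let $G$ be the convex piecewise linear function that fixes $x_0$ and has slope $\beta$ to the left and $1$ to the right of $x_0$. Then $B(x,y)=G(G^{-1}(x)-\eps(1-y))$ is non-decreasing, supermodular and quasi-concave. Explicitly, $B=x-k$ with
\[
k(x,y)=\min\{\eps(1-y),\ \beta\eps(1-y)+(1-\beta)(x-x_0)_+\},
\]
so $\partial_xB\ge\beta$ and $\partial_yB\le\eps$. Put $L=1+m(1+2/a)$, $c=\beta(1-b_0)/2$ and
\[
R=(x_0-\eps,x_0+2\eps)\times(b_0-L\eps,1].
\]
By Lemma \ref{blowup}, the following hold for small $\eps$.
\begin{enumerate}
\item At points of $R$ with $g>0$ we have $y\le b_0+3m\eps$, and hence $\beta\eps(1-y)>c\eps$.
\item $\partial_xC\le\beta$ and $\partial_yC\ge\eps$ a.e.\ on $U=R\cap\{g>c\eps\}$.
\item $g>\eps$ on the strip $R_0=R\cap\{y<b_0-(L-1)\eps\}$.
\end{enumerate}

We claim that $\min\{C,B\}$ is supermodular on $R$. By (1), it equals $B$ near every point of $R\setminus U$. By (2), on each rectangle in $U$ the difference $C-B$ is non-increasing in $x$ and non-decreasing in $y$. For $x<x'$ and $y<y'$ in such a rectangle, supermodularity of $B$ and $C$ then gives
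\[
\min\{C(x,y)+B(x',y'),\ B(x,y)+C(x',y')\}\ge C(x',y)+B(x,y').
\]
Together with the supermodularity inequalities for $B$ and $C$ themselves, this proves the claim.

Next let $\eta\in\{\beta\eps,\eps\}$ and $(x,y)\in R$. On $[y,1]$ the function $t\mapsto g(x,t)-\eta(1-t)$ is non-increasing as long as $g>c\eps$, by (2). Afterwards it is non-positive, by (1), and it vanishes at $1$. Hence
\[
T_\eta=x-\max\{g,\eta(1-y)\}\quad\text{on }R .
\]
So on $R$ the function $\min\{C,B\}=x-\max\{g,k\}$ equals $T_{\beta\eps}$ for $x\le x_0$, and $T_\eps$ for $x\ge x_0+\eps$. On $R_0$ all three equal $C$ by (3). By Lemma \ref{tilt}, $T_{\beta\eps}=T_\eps=C$ to the right of $R_0$ as well. The definition
\[
F_0=\begin{cases}\min\{C,B\}&\text{on }R,\\ T_\eps&\text{on }(x_0+\eps,1]\times(b_0-L\eps,1],\\ T_{\beta\eps}&\text{on }\{x<x_0\}\cup\{y<b_0-(L-1)\eps\}\end{cases}
\]
is therefore consistent, and the three sets form a relatively open cover of $[0,1]^2$. Thus $F_0$ is non-decreasing, supermodular and quasi-concave. Also $C-\eps\le F_0\le C$, $F_0(x,1)=x$ and $F_0(1,y)=y$. It follows that $F=\max\{F_0,0\}$ lies in $\Q^2$. For $x_0<x<x_0+\eps(1-y_1)$ and small $\eps$ we have $g(x,y_1)=0$ by (1), so $F(x,y_1)=B(x,y_1)$, which has slope $\beta$.
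\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(ii)]
Choose $\beta,y_1<1$ such that $E=\{x\in\Top(C):\alpha(x)>1-\beta,\ b(x)<y_1\}$ has positive measure. For each $j$, the closures of the intervals in Lemma \ref{spike} with $x_0\in E$ and $\eps<1/j$ form a Vitali cover of almost all of $E$. Choose finitely many that cover $E$ up to measure $2^{-j}$. Listing the corresponding copulas for $j=1,2,\dots$ gives a sequence $C_n\to C$. For a.e.\ $x\in E$ we have $K_{C_n}(x,[0,y_1])=\beta$ infinitely often, whereas $K_C(x,[0,y_1))=1$. This rules out weak convergence.
\end{proof}

\section{Archimax and associative copulas}
Archimax copulas may have top atoms, but along Archimax sequences only the idempotents matter.

\begin{Th}\label{archimax}
Let $C_1,C_2,\dots$ be $d$-dimensional Archimax copulas converging pointwise to a copula $C$. Then $K_{C_n}(x,\cdot)\to K_C(x,\cdot)$ weakly for a.e.\ $x\notin I(C)$. Moreover $C_n\xrightarrow{wcc}C$ if $C$ is an Archimax copula other than $M$, or if all $C_n$ are Extreme Value copulas.
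\end{Th}

We need a factorization of the kernel. For an Archimax copula and $\y\in(0,1)^{d-1}$ put $h(s)=\ell(s,\varphi(y_1),\dots,\varphi(y_{d-1}))$, a convex function with slopes in $[0,1]$. The right derivative of $C(\cdot,\y)$ at $x\in(0,1)$ is
\begin{equation}\label{factor}
P(x)\gamma(x)\Lambda(x),\qquad P=-(D^-\psi)\circ h\circ\varphi,\quad\gamma=-D^+\varphi,\quad\Lambda=(D^-h)\circ\varphi .
\end{equation}
Here $P$ is non-decreasing, $\gamma$ and $\Lambda$ are non-increasing, $0\le\Lambda\le1$ and $P\gamma\le1$. If $C(x,\y)>0$, then $P(x)=1/\gamma(C(x,\y))$.

\begin{proof}[Proof of Theorem \ref{archimax}]
We first show that for all but countably many $x\notin I(C)$,
\begin{equation}\label{ratio}
\gamma_n(x)/\gamma_n(x_n)\to1\quad\text{whenever }x_n\le x\text{ and }x_n\to x.
\end{equation}
As $x\notin I(C)$, some bivariate margin $C'$ has $C'(x,x)<x$. Its Kendall distribution function $H(t)=\mu_{C'}(\{C'\le t\})$ satisfies $H(x)\ge2x-C'(x,x)>x$. We may assume that $H$ is continuous at $x$. The corresponding margin of $C_n$ is Archimax with generator $\varphi_n$. By \cite{CFG,Die}, its Kendall distribution function is $t+w_n(t)$, where $w_n=\kappa_n\varphi_n/\gamma_n$ for a constant $\kappa_n\in[0,1]$. These distribution functions converge weakly to $H$, by the extended continuous mapping theorem. So $w_n(t_n)\to H(x)-x>0$ whenever $t_n\to x$, and
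\[
\frac{\gamma_n(x)}{\gamma_n(x_n)}=\frac{w_n(x_n)}{w_n(x)}\exp\Big(-\int_{x_n}^x\frac{\kappa_n}{w_n(t)}\,dt\Big)\to1 .
\]
For Extreme Value copulas $\gamma_n(x)=1/x$, and \eqref{ratio} holds for every $x\in(0,1)$.

Now let $x$ satisfy \eqref{ratio}, let $C(x,\y)=x$, and suppose that $C$ and all $C_n$ are differentiable at $(x,\y)$. Then $\partial_xC(x,\y)=1$. By \eqref{factor}, $\Lambda_n(x)\ge(C_n(x',\y)-C_n(x,\y))/(x'-x)$ for $x'>x$, and therefore $\Lambda_n(x)\to1$. Taking $x_n=C_n(x,\y)$ in \eqref{ratio} gives $\partial_xC_n(x,\y)\to1$. The points with $C(x,\y)<x$ are covered by Lemma \ref{below}, and Lemma \ref{weak} with $O=[0,1)^{d-1}$ yields weak convergence.

Finally, an Archimax copula $C\ne M$ has $\ell(1,\dots,1)>1$, and so $I(C)=\{0,1\}$.
\end{proof}

The next theorem answers the question in \cite{KFTa}. It also shows that $M$ has to be excluded above.

\begin{Th}\label{assoc}
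For a bivariate associative copula $C$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda(I(C))=0$.
\item[(b)] Every sequence in $\Q^2$ that converges pointwise to $C$ converges weakly conditional.
\item[(c)] Every sequence of strict Archimedean copulas that converges pointwise to $C$ converges weakly conditional.
\end{enumerate}
\end{Th}
\begin{proof}
The copula $C$ is an ordinal sum with one Archimedean summand on each component of $[0,1]\setminus I(C)$, see \cite{Nel}. On such a component $b$ is constant, equal to the right endpoint. Horizontal lines are $\mu_C$-null, so (a) gives $\lambda(\Top(C))=0$, and (b) follows from Theorem \ref{main}. Clearly (b) implies (c).

Suppose (a) fails. Choose $y_1<1$ and a compact set $J\subseteq I(C)\cap(0,y_1)$ of positive measure. Given $\delta>0$, take a strict Archimedean copula $A$ with generator $\varphi$ and $d_\infty(A,C)\le\delta$. For $x_0\in J$ put $s_0=\varphi(x_0)$, and let $\hat A$ have the generator $\hat\varphi=\varphi+(\varphi-s_0)_+$.

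If $A(x,y)\ge x_0$, then $\hat A(x,y)=A(x,y)$. If $0<A(x,y)<x_0$, then $t=\hat A(x,y)<x_0$ and $2\varphi(t)-s_0=\hat\varphi(x)+\hat\varphi(y)$. The map $s\mapsto s+(s-s_0)_+$ is superadditive and at least $2s-s_0$. Hence $\varphi(t)\le\varphi(x)+\varphi(y)\le\varphi(t)+s_0$, which gives
\[
t\ge A(x,y)\ge A(t,x_0)\ge C(t,x_0)-\delta=t-\delta .
\]
Thus $d_\infty(\hat A,C)\le2\delta$.

Let $w=\min_{x\in J}(x-A(x,y_1))>0$. For $x\in J\cap[x_0,x_0+w)$ we have $A(x,y_1)<x_0$, so $t=\hat A(x,y_1)<x_0$. By \eqref{factor}, for a.e.\ such $x$,
\[
K_{\hat A}(x,[0,y_1])=\frac{\gamma(x)}{2\gamma(t)}\le\frac12 .
\]
Finitely many intervals $[x_0,x_0+w)$ with $x_0\in J$ cover $J$. List the corresponding copulas $\hat A$ for $\delta=1,\frac12,\frac13,\dots$. This sequence converges to $C$, and for a.e.\ $x\in J$ its kernels give mass at most $\frac12$ to $[0,y_1]$ infinitely often. But $K_C(x,[0,y_1))=1$, since $b(x)=x$. So (c) fails.
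\end{proof}

The following example shows that the results do not extend to several conditioning coordinates, even for Extreme Value copulas.

\begin{Ex}\label{two}
Let $E_n=\{\theta\in(0,1):\lfloor2n\theta\rfloor\text{ is even}\}$, and let $C_n$ be the trivariate Extreme Value copula with
\[
\ell_n(\mathbf s)=2\int_0^1\max\{\theta s_1,(1-\theta)s_2,\mathbf 1_{E_n}(\theta)s_3\}\,d\theta .
\]
As $\mathbf 1_{E_n}\to\frac12$ weakly, $\ell_n$ converges to some $\ell$, and $C_n$ converges to an Extreme Value copula $C$. The first two coordinates have a positive density $c$ that does not depend on $n$. With $s_j=-\log u_j$, the conditional distribution function of the third coordinate given the first two is
\[
e^{-\ell_n}(\partial_1\ell_n\,\partial_2\ell_n-\partial_1\partial_2\ell_n)\big/\big(u_1u_2\,c(u_1,u_2)\big).
\]
For $s_3>\max\{s_1,s_2\}$ we have $\ell_n=s_3+2\int_{E_n^c}\max\{\theta s_1,(1-\theta)s_2\}\,d\theta$. There the first derivatives converge, but
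\[
\partial_1\partial_2\ell_n=2\cdot\mathbf 1_{E_n^c}\Big(\frac{s_2}{s_1+s_2}\Big)\,\partial_1\partial_2\ell,\qquad\partial_1\partial_2\ell=-\frac{s_1s_2}{(s_1+s_2)^3}.
\]
So $|\partial_1\partial_2\ell_n-\partial_1\partial_2\ell|=|\partial_1\partial_2\ell|>0$ for all $n$. The conditional distributions therefore fail to converge to those of $C$ for a.e.\ $(u_1,u_2)$, along every subsequence. Appending independent coordinates gives examples for any number $k\in\{2,\dots,d-1\}$ of conditioning coordinates.
\end{Ex}

\section{Sharp rates of convergence}
For a class $\mathcal F$ of copulas let
\[
\omega_{\mathcal F}(\delta)=\sup\{D_1(A,B):A,B\in\mathcal F,\ d_\infty(A,B)\le\delta\}.
\]

\begin{Th}\label{rate}
For every $d\ge2$ there is $c_d>0$ such that, for all $\delta\in(0,1)$,
\[
c_d\,\delta^{1/3}\le\omega_{\Q^d}(\delta)\le100\,\delta^{1/3}.
\]
In particular $(\Q^d,D_1)$ is compact.
\end{Th}

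We reduce the upper bound to the plane. Let $A\in\Q^d$ and $\mathbf w\in[0,1]^{d-1}$ with $\max_jw_j=1$. We call
\[
F(x,s)=A(x,\one-(1-s)\mathbf w),\qquad(x,s)\in[0,1]^2,
\]
a \emph{section} of $A$. It is Lipschitz, non-decreasing, supermodular and quasi-concave. Writing subscripts for partial derivatives, we have $0\le F_x\le1$, $F\le\min\{x,s\}$ and $F(x,1)=x$. As in \eqref{cone},
\begin{equation}\label{cone2}
(x-F)F_x\le F_s\quad\text{a.e.}
\end{equation}
For $\eps\in(0,1)$ let $\Gamma=\{(p,q):0\le p\le1,\ q\ge\eps p\}$. On $\Gamma$ define
\[
V(p,q)=\sqrt p\,(2,\,-p/q),\qquad\tilde V(p,q)=V(p,q)-(0,\sqrt p/\eps),
\]
with $p/q=0$ at the origin. The field $V$ is monotone in the following sense:
\begin{equation}\label{mono}
\big(V(p,q)-V(p',q')\big)\cdot(p-p',q-q')\ge\tfrac7{16}(p-p')^2 .
\end{equation}
Indeed, put $a=\sqrt p$ and $b=\sqrt{p'}$. By the inequality of arithmetic and geometric means, the left-hand side is at least $2(a-b)^2(a+b)-(a^{3/2}-b^{3/2})^2$. The Cauchy--Schwarz inequality applied to $\frac32\int_b^a\sqrt t\,dt$ gives $(a^{3/2}-b^{3/2})^2\le\frac98(a-b)^2(a+b)$. Since $a+b\le2$, \eqref{mono} follows.

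The key fact is that $\tilde V(\nabla F)$ has non-positive divergence.

\begin{Lemma}\label{div}
Let $F$ be a section with $\nabla F\in\Gamma$ a.e.\ on an open set $\Omega\subseteq(0,1)^2$. Then $\int\tilde V(\nabla F)\cdot\nabla\eta\ge0$ for every Lipschitz function $\eta\ge0$ with compact support in $\Omega$.
\end{Lemma}
\begin{proof}
\emph{Regularizing $F$.} Extend $F$ to $\mathbb R^2$ by replacing each argument with the nearest point of $[0,1]$. The extension is still Lipschitz, non-decreasing, supermodular and quasi-concave. For $\kappa>0$ put
\[
u(z)=\min_v\{F(z-v)+|v|^2/(2\kappa)\}.
\]
The minimizers $v$ are $O(\kappa)$. Being an infimum of translates of $F$ plus constants, $u$ is quasi-concave, non-decreasing and $1$-Lipschitz in $x$. For small $\kappa$ it is also non-decreasing in the direction $(-\eps,1)$ near the support of $\eta$, so that $\nabla u\in\Gamma$ there. The function $u-|z|^2/(2\kappa)$ is concave.

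Moreover $u$ is supermodular. Let $x\le x'$ and $s\le s'$, and let $z-v$ equal $(a,b)$ and $(a',b')$ at the minima for $(x,s)$ and $(x',s')$. Use $(a\wedge a',b\vee b')$ as a competitor for $(x,s')$, and $(a\vee a',b\wedge b')$ for $(x',s)$. Neither the sum of the values of $F$ nor the sum of the squares increases.

Where $u$ is differentiable, $\nabla u=v/\kappa$ for a minimizer $v$. If $F$ is differentiable at $z$, then $w=v/\kappa$ is bounded and minimizes $\frac12|w|^2-\nabla F(z)\cdot w+o(1)$. Hence $\nabla u\to\nabla F$ a.e.\ along any sequence $\kappa\to0$.

\emph{Regularizing $\tilde V$.} For $\tau>0$ let $\theta(p)=2\sqrt{p+\tau}$ and
\[
\tilde V_\tau(p,q)=\big(\theta(p),\ -p^2\theta'(p)/q-\theta(p)/(2\eps)\big).
\]
This field is Lipschitz on $\Gamma$, smooth away from the origin, and converges uniformly to $\tilde V$ as $\tau\to0$. Let $U$ be smooth and non-decreasing with $\nabla U=(p,q)\in\Gamma$, and put $\sigma=p/q\le1/\eps$. Then
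\begin{equation}\label{eq:div}
\operatorname{div}\tilde V_\tau(\nabla U)=\theta'(p)\Big[U_{xx}-2\sigma U_{xs}+\sigma^2U_{ss}-\Big(\frac1{2\eps}-\frac{\sigma p}{2(p+\tau)}\Big)U_{xs}\Big],
\end{equation}
and the coefficient in round brackets is non-negative. The formula also holds where $\nabla U=0$, because the Hessian of a non-decreasing function vanishes at its critical points.

\emph{Passing to the limit.} Apply \eqref{eq:div} to standard mollifications $U=u_\rho$. They are supermodular and their Hessians are at most $\kappa^{-1}$ times the identity. So \eqref{eq:div} is bounded above by $\tau^{-1/2}(1+\eps^{-2})/\kappa$, uniformly in $\rho$. By Alexandrov's theorem \cite{EG}, $u$ has a second-order Taylor expansion at a.e.\ point. At such a point the gradient and Hessian of $u_\rho$ converge to those of $u$. If $\nabla u=0$ there, the Hessian vanishes and \eqref{eq:div} tends to $0$. Otherwise $(1,-\sigma)$ is orthogonal to $\nabla u$, so quasi-concavity gives $u_{xx}-2\sigma u_{xs}+\sigma^2u_{ss}\le0$, while $u_{xs}\ge0$. In both cases the limit of \eqref{eq:div} is non-positive. By Fatou's lemma,
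\[
-\int\tilde V_\tau(\nabla u)\cdot\nabla\eta=\lim_{\rho\to0}\int\eta\operatorname{div}\tilde V_\tau(\nabla u_\rho)\le0 .
\]
Let $\kappa\to0$ and then $\tau\to0$.
\end{proof}

\begin{Lemma}\label{energy}
Let $F,G$ be sections, $f=F-G$, $|f|\le\delta$ and $g=x-\max\{F,G\}$. For $\eps\in(0,1)$ and $l,h\in(0,1]$ put $\Omega=((0,l)\times(0,h))\cap\{g>\eps\}$. Then
\[
\int_\Omega f_x^2\le37\,\delta\,(h+l/\eps).
\]
\end{Lemma}
\begin{proof}
By \eqref{cone2}, $\nabla F$ and $\nabla G$ lie in $\Gamma$ a.e.\ on $\Omega$. For $j\in\mathbb N$ let
\[
\zeta=\min\big\{1,\,(j\min\{g-\eps,\,x,\,l-x,\,s,\,h-s\}-1)_+\big\}.
\]
This function is Lipschitz, has compact support in $\Omega$, and increases to $\mathbf 1_\Omega$ as $j\to\infty$. Since $g$ is monotone in each variable, $\zeta$ is unimodal in each variable. So $\int|\zeta_x|\le2h$ and $\int|\zeta_s|\le2l$.

Lemma \ref{div} with $\eta=\zeta(\delta\pm f)$ gives
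\[
\Big|\int\tilde V(\nabla F)\cdot\nabla(\zeta f)\Big|\le\delta\int\tilde V(\nabla F)\cdot\nabla\zeta\le\delta(4h+4l/\eps).
\]
As $\sqrt{F_x}$ is non-decreasing in $s$, we have $\int\sqrt{F_x}\,\eta_s\le0$ for the same $\eta$. Hence $|\int\sqrt{F_x}\,(\zeta f)_s|\le2\delta l$. Finally, $|\int f\,V(\nabla F)\cdot\nabla\zeta|\le\delta(4h+2l/\eps)$. Combining the three estimates,
\[
\Big|\int\zeta\,V(\nabla F)\cdot\nabla f\Big|\le8\delta(h+l/\eps).
\]
The same holds with $V(\nabla G)$ in place of $V(\nabla F)$. By \eqref{mono}, $\frac7{16}\int\zeta f_x^2\le16\delta(h+l/\eps)$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
\emph{Upper bound.} Let $d_\infty(A,B)\le\delta$ and $\eps=\delta^{1/3}$. Write a uniformly distributed $\y$ as $\one-(1-s)\mathbf w$ with $s=\min_jy_j$. Then $s$ is independent of $\mathbf w$ and has the density $(d-1)(1-s)^{d-2}$. This density is non-increasing, so it is a mixture of uniform densities on intervals $[0,h]$. It therefore suffices to show, for the sections $F,G$ of $A,B$ with a common $\mathbf w$ and for all $h\in(0,1]$, that
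\begin{equation}\label{goal}
\frac1h\int_0^h\!\!\int_0^1|f_x|\,dx\,ds\le100\,\eps .
\end{equation}
The inner integral is at most $F(1,s)+G(1,s)\le2s$, so we may assume $h\ge\eps$.

For fixed $s$, the set $\{g\le\eps\}$ is an interval $[0,x_1]$. Since $|f_x|\le(1-F_x)+(1-G_x)$,
\[
\int_0^{x_1}|f_x|\,dx\le(x_1-F(x_1,s))+(x_1-G(x_1,s))\le2\eps+\delta\le3\eps .
\]
The rest is covered by the sets $S_i=\{\eps_i<g\le2\eps_i,\ s<h\}$, where $\eps_i=2^i\eps<1$ and $i\ge0$. As $x\le g+s$, we have $x\le l_i:=\min\{1,2\eps_i+h\}$ on $S_i$. Also $h\le l_i/\eps_i$. Lemma \ref{energy} and the Cauchy--Schwarz inequality give
\[
\frac1h\int_{S_i}|f_x|\le\frac1h\sqrt{l_ih\cdot74\,\delta\,l_i/\eps_i}\le\sqrt{74}\,\Big(2\sqrt{\delta\eps_i/h}+\sqrt{\delta h/\eps_i}\Big).
\]
Summing both geometric series and using $\eps\le h\le1$, we get at most $3\sqrt{74}\,(1-2^{-1/2})^{-1}\eps\le89\,\eps$. This proves \eqref{goal}.

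\emph{Lower bound.} For $\eps\le\frac12$ let $A(x,y)=\min\{x,y\}\max\{x,y\}^\eps$, an Extreme Value copula. Let $\chi\not\equiv0$ be smooth with compact support in $R=(\frac14,\frac12)\times(\frac12,1)$, and put
\[
B=A+\kappa\,\eps^3\chi(x,y)\sin(x/\eps^2).
\]
On $R$ we have $A=xy^\eps$, so $A_x\ge2^{-1/2}$, $\eps/4\le A_y\le\eps$, $A_{xy}\ge\eps$, $A_{xx}=0$ and $A_{yy}\le-\eps/8$. The perturbation changes $A_x$ and $A_{xy}$ by $O(\kappa\eps)$, $A_{xx}$ by $O(\kappa/\eps)$, and $A_y$ and $A_{yy}$ by $O(\kappa\eps^3)$. For a small $\kappa>0$ depending only on $\chi$, we thus have $B_x\ge\frac12$, $0<B_y\le2\eps$, $B_{xy}\ge0$ and
\[
B_{xx}B_y^2-2B_{xy}B_xB_y+B_{yy}B_x^2\le O(\kappa\eps)-\eps/40<0\quad\text{on }R.
\]
So $B$ is a copula with locally convex upper level sets, and $B\in\Q^2$. The lifts of $A$ and $B$ have uniform distance $O(\eps^3)$, while their $D_1$-distance is
\[
\kappa\eps\int_R(d-1)(1-y)^{d-2}\,|\chi(x,y)\cos(x/\eps^2)|\,dx\,dy+O(\eps^3).
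\]
The integral has a positive limit as $\eps\to0$, which proves the lower bound.
\end{proof}

The classical families have better rates.

\begin{Th}\label{rate2}
Let $A,B$ be $d$-dimensional Archimax copulas with $d_\infty(A,B)\le\delta<1$. Then
\[
D_1(A,B)^2\le D_2(A,B)^2\le\delta\,(14+8\log(d/\delta)).
\]
For Extreme Value copulas $D_2(A,B)^2\le2\delta$. For $d=2$ these orders are exact as $\delta\to0$: we have $\omega_{\mathcal F}(\delta)\asymp\sqrt{\delta\log(1/\delta)}$ for the Archimedean and the Archimax class, and $\omega_{\mathcal F}(\delta)\asymp\sqrt\delta$ for the Extreme Value class.
\end{Th}
\begin{proof}
\emph{Upper bounds.} Fix $\y\in(0,1)^{d-1}$. Let $f=A(\cdot,\y)-B(\cdot,\y)$, and let $k=P\gamma\Lambda$ be the function \eqref{factor} for $A$. We claim that
\begin{equation}\label{pair}
\Big|\int_0^1f'k\Big|\le\delta\,(7+4\log(d/\delta)).
\end{equation}
Subtracting from $\int f'k$ the corresponding integral for $B$ gives $\int f'^2$, so \eqref{pair} implies the first bound.

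For $x<x'$ we have
\[
k(x)-k(x')\le P(x)\big(\gamma(x)\Lambda(x)-\gamma(x')\Lambda(x')\big)\le\Lambda(x)-\Lambda(x')+\log\frac{\gamma(x)}{\gamma(x')} .
\]
Let $m=\min_jy_j$ and $\eta=\delta/d$. On the interval $J=\{\eta\le\gamma/\gamma(m)\le1/\eta\}$ the total variation of $k$ is therefore at most $3+4\log(1/\eta)$. To the right of $J$ we have $k\le\gamma/\gamma(m)\le\eta$, because $P\le1/\gamma(m)$. To the left of $J$, convexity of $\varphi$ gives
\[
\gamma(x)(x-A(x,\y))\le\varphi(A(x,\y))-\varphi(x)\le(d-1)\varphi(m)\le(d-1)\gamma(m),
\]
so the integral of $1-k$ over that part is at most $(d-1)\eta$. Replace $k$ by $1$ to the left of $J$ and by $0$ to the right. This changes $k$ by at most $\delta$ in $L^1$, and the new function has variation at most $5+4\log(1/\eta)$. As $|f'|\le1$, $|f|\le\delta$ and $f(0)=0$, integration by parts proves \eqref{pair}.

For Extreme Value copulas $P\gamma=e^{s-h(s)}$ with $s=-\log x$. Then $k$ is non-increasing, and $|\int f'k|\le\delta$.

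\emph{Archimedean lower bound.} For large $n$ put $N=\frac12\log n$ and $\eta=N/n^2$. Let $A$ have the generator $\varphi(x)=e^{-Nx}-e^{-N}$. Let $B$ have the generator $\tilde\varphi$ that interpolates $\varphi$ linearly at the points $i/n$. The interpolation error at $x$ is at most $(N/n)^2e^{-Nx}$, so $\varphi(x)\le\tilde\varphi(x)\le\varphi(x-\eta)$. The function
\[
A_0(x,y)=-N^{-1}\log(e^{-Nx}+e^{-Ny}-e^{-N})
\]
is $1$-Lipschitz in each variable on $(-\infty,1]^2$, and $A=\max\{A_0,0\}$. The bounds on $\tilde\varphi$ give $A_0(x-\eta,y-\eta)\le B(x,y)\le A(x,y)+\eta$. Hence
\[
d_\infty(A,B)\le\delta_n:=2\eta=n^{-2}\log n .
\]
By \eqref{factor}, $B_x$ takes its values a.e.\ in $\{0\}\cup\{e^{-Nj/n}:j\in\mathbb Z\}$. For $x\in[\frac14,\frac12]$ and $y\in[\frac12,1]$ we have $A_x=e^{-Nv/n}\ge\frac12$, where $v=n(x-A(x,y))$. As a function of $y$, $v$ is decreasing and convex with $|v'|\ge\sqrt n/2$. The preimages of consecutive intervals of length $\frac12$ thus have monotone lengths, all $O(n^{-1/2})$. So $v$ has distance at least $\frac14$ from $\mathbb Z$ on a set of $y$ of measure at least $\frac14-O(n^{-1/2})\ge\frac18$. On that set $|A_x-B_x|\ge N/(16n)$. Consequently
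\begin{equation}\label{low}
D_1(A,B)\ge\frac{N}{512\,n}\asymp\sqrt{\delta_n\log(1/\delta_n)} .
\end{equation}
Since $\delta_{n+1}/\delta_n\to1$, the lower bound holds for all small $\delta$.

\emph{Extreme Value lower bound.} Take the Pickands function $p(t)=1-t(1-t)$ and its linear interpolant $p_n$ at the points $i/n$. The two copulas have uniform distance $O(n^{-2})$. With $t=\log x/\log(xy)$, the kernel of the first copula $C$ is $(C/x)(p(t)+(1-t)p'(t))$. On $[\frac14,\frac34]^2$ the kernels therefore differ by $(C/x)(1-t)(p_n'-p')(t)+O(n^{-2})$. As $|p_n'-p'|$ has mean $1/(2n)$ on every cell, the $D_1$-distance is at least a constant times $1/n$.
\end{proof}

\section{Consequences for dependence measures and estimation}
Let $d=2$. As in \cite{KFT}, we consider the dependence measures $\zeta_1(C)=3D_1(C,\Pi)$ of \cite{T11} and $r(C)=6\iint(\partial_xC)^2-2$ of \cite{DSS}. The latter is the population version of Chatterjee's coefficient \cite{Cha}.

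\begin{Cor}\label{measures}
Let $A,B\in\Q^2$ with $d_\infty(A,B)\le\delta<1$. Then $|\zeta_1(A)-\zeta_1(B)|\le300\,\delta^{1/3}$ and $|r(A)-r(B)|\le1200\,\delta^{1/3}$. If $A$ and $B$ are Archimax, then
\[
|r(A)-r(B)|\le12\,\delta\,(7+4\log(2/\delta)).
\]
The order $\delta\log(1/\delta)$ is attained by Archimedean copulas, so $r$ is not Lipschitz on that class.
\end{Cor}
\begin{proof}
The first two bounds follow from Theorem \ref{rate}. For the third, write $r(A)-r(B)=6\iint(A_x-B_x)(A_x+B_x)$ and use \eqref{pair}. For the pair in \eqref{low},
\[
r(B)-r(A)=6D_2(A,B)^2+12\iint A_x\,(B-A)_x .
\]
The function $A_x(\cdot,y)$ vanishes to the left of the zero curve of $A$ and is non-increasing afterwards, so its variation is at most $2$. Integrating by parts, $r(B)-r(A)\ge6D_1(A,B)^2-24\delta_n$, and \eqref{low} completes the proof.
\end{proof}

Finally, let $\hat E_n$ be the empirical copula of a sample from $C\in\Q^2$. As noted in \cite{KFT}, $\hat E_n$ does not converge weakly conditional in general. Let $\hat C_n$ be an element of the compact set $\Q^2$ closest to $\hat E_n$ in $d_\infty$. Then $d_\infty(\hat C_n,C)\le2d_\infty(\hat E_n,C)$, which tends to $0$ almost surely. By Theorem \ref{rate},
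\[
D_1(\hat C_n,C)\le100\,\big(2d_\infty(\hat E_n,C)\big)^{1/3}.
\]
So $\zeta_1(\hat C_n)$ and $r(\hat C_n)$ are strongly consistent for every $C\in\Q^2$, with no smoothness assumption. If $\lambda(\Top(C))=0$, then Theorem \ref{main} also gives $\hat C_n\xrightarrow{wcc}C$ almost surely.

\end{document}
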